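\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,fullpage,hyperref}

\def\Z{\mathbb Z}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\R{\mathbb R}
\def\FF{\mathcal F}
\def\one{\mathbf 1}
\def\de{\delta}
\def\e{\varepsilon}
\def\vp{\varphi}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{An elementary proof for distances in extremal linkage networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In an extremal linkage network, each node links to the fittest node of the next layer within a range set by its own fitness. Heydenreich and Hirsch determined the typical distances for Fr\'echet fitnesses of tail index $\de\ne2$. We give a short, self-contained proof of their theorem that needs no functional limit theorem and no ergodic theory of Markov chains. The same argument shows that distances are of order $N^2/\log N$ when $\de=2$.
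\end{abstract}

\maketitle

\section{Motivation}

Models for complex networks are commonly expected to explain two observations:
\begin{itemize}
\item \emph{heavy-tailed degrees}: a few nodes collect very many edges;
\item \emph{short distances}: typical nodes are joined by paths that are tiny compared with the size of the network.
\end{itemize}
Preferential attachment derives both from reinforcement \cite{BA,BR}. Motivated by the formation of synapses, Heydenreich and Hirsch studied reinforcement on layered graphs, first with a prescribed range of connections in each layer \cite{HH19}, and then in the \emph{extremal linkage network} \cite{HH}, where the range is generated by the fitnesses themselves. Their main theorem shows that, as the tail index $\de$ of the fitnesses increases, distances pass from doubly logarithmic through logarithmic to polynomial order.

The proof in \cite{HH}, to whose arXiv version we refer throughout, treats four regimes. For $\de=1$, it combines moderate deviations, a repeatedly restarted coupling and an excursion estimate. For $\de<1$, it uses a zero-one law. For $\de\in(1,2)$ and $\de>2$, it establishes a stable and a Brownian functional limit theorem, both resting on the ergodic theory of Harris chains. How much of this is needed just to find the time at which two paths merge?

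We show that two elementary arguments suffice. For $\de\le1$, the strong law of large numbers tells us when a path first sees an entire layer. A one-step drift inequality then shows that two such paths merge after a tight number of further steps. For $\de>1$, the lower bound is Chebyshev's inequality, and the upper bound comes from the Green function of two \emph{independent} paths. The true paths are dependent and may cross, a well-known source of difficulty in drainage networks \cite{CV,VZ}. Moreover, a crossing need not come with a good chance of merging, because the two ranges may have very different sizes. We avoid crossings altogether. The error made in one step by pretending independence is at most a constant times the probability of merging in that step, and these probabilities sum to at most one.

Several ingredients have earlier sources. From \cite{HH} we take the max-stable recursion, the reduction of the lower bound to a single path, the growth rates in Lemma \ref{growLem}, and the resampling coupling, which is used there for $\de=1$ \cite[Lemma 11]{HH}. The identity \eqref{jacEq} is familiar from min-wise hashing \cite{Broder}. Drift inequalities \cite{MT} and Green functions for hitting times \cite[Chapter 2]{AF} are classical, and so is the study of coalescing walks on tori \cite{Cox}. Everything that we use about the model is proved below.

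\section{Model and results}

Let $N\ge2$, and write $d_N$ for the distance on the torus $\Z/N\Z$. The nodes $(i,h)\in\Z/N\Z\times\Z$ carry i.i.d.\ fitnesses $F_{i,h}$, distributed as a positive random variable $F$ with a continuous distribution function. The \emph{window} of $(i,h)$ is $\{j:\,d_N(i,j)\le\lceil F_{i,h}\rceil\}$. Its cardinality, the \emph{scope}, equals $\vp(F_{i,h})\wedge N$, where
$$\vp(f):=1+2\lceil f\rceil.$$
The node $(i,h)$ sends an arrow to the fittest node $(j,h+1)$ with $j$ in its window. We always assume that, for some $\de>0$,
\begin{equation}\label{tailEq}
\P(F>s)\asymp s^{-\de},\qquad s\ge1,
\end{equation}
where $\asymp$ means that the ratio is bounded away from $0$ and $\infty$. The principal example is the Fr\'echet distribution
\begin{equation}\label{freEq}
\P(F\le s)=\exp(-s^{-\de}).
\end{equation}
In this case $F^{-\de}$ is standard exponential, and we define $\mu$ by $\log\mu:=\E[\log(2F^\de)]=\log2+\gamma>0$, with $\gamma$ Euler's constant. Constants $c,C>0$ depend only on the law of $F$ and may change from line to line.

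\subsection{Distances}
Choose two distinct nodes of layer $0$ uniformly at random, and let $H_N$ be the first layer in which the paths of arrows starting from them meet. Choosing the nodes independently instead would change all probabilities by at most $1/N$. For $\de>1$ and $t\ge2$, put
$$a(t):=\begin{cases}t^\de&\text{if }\de\in(1,2),\\ t^2/\log t&\text{if }\de=2,\\ t^2&\text{if }\de>2.\end{cases}$$

\begin{theorem}[Distances]\label{distThm}
Assume \eqref{freEq}. Then $H_N$ is almost surely finite for every $N$, and
\begin{enumerate}
\item if $\de=1$, then $H_N/\log_\mu N\to1$ in probability;
\item if $\de<1$, then $\{H_N-\log_{1/\de}\log N\}_{N}$ is tight in $\R$;
\item if $\de>1$, then $\{H_N/a(N)\}_{N}$ is tight in $(0,\infty)$. More precisely, for all $N$ and $\e>0$,
$$\P(H_N\le\e a(N))\le C\e^{1/3}\qquad\text{and}\qquad\E[H_N]\le Ca(N).$$
\end{enumerate}
Part (3) only requires \eqref{tailEq}.
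\end{theorem}

This contains all of \cite[Theorem 2]{HH}. In addition, it covers the case $\de=2$ left open there, and for $\de>1$ it gives quantitative bounds without max-stability.

\subsection{Degree distribution}
For completeness, we also reprove the other result of \cite{HH}, which concerns the number $D_N$ of arrows pointing to $(0,0)$. It plays no role for the distances.

\begin{theorem}[Degree distribution]\label{degThm}
Under \eqref{tailEq}, $D_N$ converges in distribution to a non-degenerate random variable $D_\infty$. For large $s$, the quantity $-\log\P(D_\infty>s)$ is of order $\log s$ if $\de<1$, of order $s$ if $\de=1$, and of order $s\log s$ if $\de>1$.
\end{theorem}

\subsection{Organization}
Section \ref{walkSec} describes a single step of the two paths. Sections \ref{lowSec} and \ref{upSec} contain the lower and upper bounds of Theorem \ref{distThm}, and Section \ref{degSec} treats the degrees.

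\section{Walkers}\label{walkSec}

We view the two paths as walkers. Let $X_h$ be the position of the first walker in layer $h$, let $A_h$ be its window, and let $S_h:=|A_h|$ be its scope. Primed symbols refer to the second walker, which has the same law. Let $\FF_h$ be generated by the starting points and the fitnesses in layers $0,\dots,h$.

The location of the maximum of finitely many i.i.d.\ continuous variables is uniform and independent of its value. This has two consequences. First, $Z_h:=(X_h,S_h)$ is a Markov chain on a finite set, and
\begin{equation}\label{stepEq}
\parbox{0.82\textwidth}{given the whole sequence of scopes, the steps $X_{h+1}-X_h$ are independent, and the $h$th step is uniform on the arc of $S_h$ points centered at $0$.}
\end{equation}
Second, the walkers choose the same node precisely if the fittest node over $A_h\cup A_h'$ lies over $A_h\cap A_h'$, so that
\begin{equation}\label{jacEq}
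\P(X_{h+1}=X'_{h+1}\,|\,\FF_h)=J_h:=\frac{|A_h\cap A_h'|}{|A_h\cup A_h'|}.
\end{equation}
In particular, $S_h=S_h'=N$ implies $H_N\le h+1$. Almost surely, there is a layer $h\ge0$ in which all fitnesses exceed $N$. Hence, $H_N$ is almost surely finite.

Under \eqref{freEq}, the variable $\xi_{h+1}:=S_hF_{X_{h+1},h+1}^{-\de}$ is $S_h$ times the minimum of $S_h$ standard exponentials. Thus, it is standard exponential and independent of $\FF_h$, and
\begin{equation}\label{recEq}
S_{h+1}=\vp\big((S_h/\xi_{h+1})^{1/\de}\big)\wedge N.
\end{equation}
We also consider this recursion without truncation,
$$U_0:=\vp(F_{X_0,0}),\qquad U_{h+1}:=\vp\big((U_h/\xi_{h+1})^{1/\de}\big).$$
The law of $\{U_h\}_{h\ge0}$ does not depend on $N$. By induction, $S_h\le U_h$ for all $h$, with equality before
$$\tau:=\inf\{h\ge0:\,S_h=N\}.$$
Finally, distinguishing $x\ge1$ from $x<1$ shows that
\begin{equation}\label{phiEq}
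\vp(x^{1/\de})\ge2x\qquad\text{for all $x>0$ and $\de\le1$.}
\end{equation}

\section{Distances -- Lower bounds}\label{lowSec}

Let $r>0$. If the walkers have met by layer $h$, then either they started within distance $2r$, or one of them has been displaced by more than $r$. Therefore,
\begin{equation}\label{lowEq}
\P(H_N\le h)\le8r/N+2\,\P\big(d_N(X_0,X_h)>r\big).
\end{equation}

\subsection{Proof for $\de\le1$}
Here, the displacement is controlled by the growth of the scopes.

\begin{lemma}[Growth of scopes]\label{growLem}
Almost surely, $h^{-1}\log U_h\to\log\mu$ if $\de=1$, and $\de^h\log U_h$ converges to a random limit $Y\in(0,\infty)$ if $\de<1$.
\end{lemma}

We first deduce the lower bound and then prove the lemma.

\begin{proof}[Proof of Theorem \ref{distThm}; lower bound; $\de\le1$]
We have $d_N(X_0,X_h)\le\Sigma_h:=U_0+\dots+U_h$. Since $U_h\le\Sigma_h\le(h+1)\max_{j\le h}U_j$, Lemma \ref{growLem} also holds with $\Sigma_h$ in place of $U_h$. We apply \eqref{lowEq} with $r=N/\log N$.

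If $\de=1$ and $h=\lfloor(1-\e)\log_\mu N\rfloor$ with $\e\in(0,1)$, then $\log\Sigma_h/\log N\to1-\e$, and hence $\P(H_N\le h)\to0$. If $\de<1$ and $h=\lfloor\log_{1/\de}\log N\rfloor-K$, then $\limsup_N\log\Sigma_h/\log N\le Y\de^K$. Hence, $\limsup_N\P(H_N\le h)\le2\P(Y\de^K\ge1)$, which vanishes as $K\to\infty$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{growLem}]
Put $L_h:=\log U_h$. By \eqref{phiEq}, $L_{h+1}\ge L_h+\log(2/\xi_{h+1})$, so the strong law of large numbers gives
\begin{equation}\label{linEq}
\liminf_{h\to\infty}L_h/h\ge\log\mu>0.
\end{equation}
In particular, $U_h\to\infty$. Since $\vp(f)/f\to2$ as $f\to\infty$, it follows that
$$L_{h+1}=\de^{-1}(L_h-\log\xi_{h+1})+\log2+o(1).$$
For $\de=1$, sum over $h$ and apply the strong law again.

For $\de<1$, the strong law implies $\log\xi_h=o(h)$, so that $e_h:=\de L_{h+1}-L_h=o(h)$. The increments $\de^he_h$ of the sequence $\de^hL_h$ are therefore summable. Its limit $Y\in[0,\infty)$ satisfies
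$$L_h=Y\de^{-h}-\sum_{j\ge0}\de^je_{h+j}=Y\de^{-h}+o(h),$$
and \eqref{linEq} rules out $Y=0$.
\end{proof}

\subsection{Proof for $\de>1$}
The scale $a(t)$ enters through a truncated second moment. By \eqref{tailEq}, for $t\ge2$,
\begin{equation}\label{vEq}
v(t):=\E\big[(\vp(F)\wedge t)^2\big]=\int_0^t2s\,\P(\vp(F)>s)\,\mathrm ds\asymp\frac{t^2}{a(t)}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{distThm}; lower bound; $\de>1$]
Bounding the maximum over a window by the sum gives, for every $p>0$,
$$\E[S_{j+1}^p]\le\E[S_j]\,\E[S_0^p].$$
Fix $p\in(1,\de)$ and let $b:=\E[\vp(F)^p]<\infty$. By Jensen's inequality, $\E[S_0]^p\le b$ and $\E[S_{j+1}]^p\le b\,\E[S_j]$, so $\E[S_j]\le b^{1/(p-1)}$ by induction. Using the display with exponent $2$, we obtain $\E[S_j^2]\le Cv(N)$ for all $j$.

Represent the $j$th step by an integer in $[-S_j/2,S_j/2]$, with a fair random sign for a step to the antipode. By \eqref{stepEq}, these integers are conditionally independent and centered. Hence,
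$$\E\big[d_N(X_0,X_h)^2\big]\le\sum_{j<h}\E[S_j^2]\le ChN^2/a(N).$$
Now take $h=\lfloor\e a(N)\rfloor$ and $r=\e^{1/3}N$ in \eqref{lowEq} and apply Chebyshev's inequality.
\end{proof}

\section{Distances -- Upper bounds}\label{upSec}

\subsection{Proof for $\de\le1$}
Once each walker has had scope $N$, they soon have it simultaneously. The proof only adds two expectations, so the dependence between the walkers does not matter.

\begin{lemma}[Coalescence after full scope]\label{fullLem}
If $\de\le1$, then for all integers $h,k\ge0$,
$$\P(H_N>h+k+1)\le2\,\P(U_h<N)+(3/4)^k.$$
\end{lemma}

\begin{proof}[Proof of Theorem \ref{distThm}; upper bound; $\de\le1$]
For $\de=1$, take $h=\lceil(1+\e)\log_\mu N\rceil$ and $k=\lceil\e\log_\mu N\rceil$. By Lemma \ref{growLem}, the bound in Lemma \ref{fullLem} tends to $0$. For $\de<1$, take $h=\lceil\log_{1/\de}\log N\rceil+k$. The limit superior of the bound as $N\to\infty$ is then at most $2\P(Y\de^{-k}\le1)+(3/4)^k$, which vanishes as $k\to\infty$. Since each $H_N$ is finite, this proves tightness.
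\end{proof}

\begin{proof}[Proof of Lemma \ref{fullLem}]
Put $W_j:=(N/S_j)\one\{S_j<N\}$. By \eqref{recEq} and \eqref{phiEq}, $S_{j+1}\ge(2S_j/\xi_{j+1})\wedge N$, so that
$$W_{j+1}\le\frac{N\xi_{j+1}}{2S_j}\,\one\{\xi_{j+1}>2S_j/N\}.$$
Since $\E[\xi_1]=1$ and $\E[\xi_1;\,\xi_1>2]=3e^{-2}<1/2$, we arrive at
\begin{equation}\label{driftEq}
\E[W_{j+1}\,|\,\FF_j]\le\tfrac12W_j+\tfrac14\one\{S_j=N\}.
\end{equation}
As $W_\tau=0$, the numbers $w_j:=\E[W_j;\,\tau\le j]$ satisfy $w_0=0$ and $w_{j+1}\le w_j/2+1/4$. Thus, $w_h\le1/2$.

Next, let $V_j:=W_j+W_j'$. If $V_j>0$, then $V_j\ge1$ and at most one of the two scopes equals $N$. In this case, \eqref{driftEq} yields
$$\E[V_{j+1}\,|\,\FF_j]\le\tfrac12V_j+\tfrac14\le\tfrac34V_j.$$
For $j\ge h$, let $G_j\in\FF_j$ be the event that $\tau,\tau'\le h$ and that $V_h,\dots,V_j$ are all positive. Iterating the last inequality,
$$\P(G_{h+k})\le\E[V_{h+k};\,G_{h+k}]\le(3/4)^k\,\E[V_h;\,G_h]\le(3/4)^k\cdot2w_h\le(3/4)^k.$$
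If $V_j=0$, then both scopes equal $N$ and $H_N\le j+1$. So $H_N>h+k+1$ implies $G_{h+k}$, $\tau>h$ or $\tau'>h$. Finally, $\tau>h$ implies $U_h=S_h<N$.
\end{proof}

\subsection{Proof for $\de>1$}
Let $p_h(z,y)$ be the probability that a single walker started in the state $z=(x,s)$ is at position $y$ after $h$ steps. We measure its total deviation from the uniform distribution by
$$B:=\sum_{h\ge0}\max_{z,y}\big|Np_h(z,y)-1\big|.$$
The bound $\E[H_N]\le Ca(N)$, and with it Theorem \ref{distThm}, follows at once from the next two lemmas.

\begin{lemma}[From one walker to two]\label{compLem}
$\E[H_N]\le10B$.
\end{lemma}

\begin{lemma}[Mixing of one walker]\label{mixLem}
If $\de>1$, then $B\le Ca(N)$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{compLem}]
We may assume $B<\infty$. Let $Q$ be the transition kernel of two independent copies of the chain $\{Z_h\}_{h\ge0}$, and define
$$g(z,z'):=\sum_{h\ge0}\Big(1-N\sum_yp_h(z,y)p_h(z',y)\Big).$$
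The $h$th summand equals $\sum_yp_h(z',y)(1-Np_h(z,y))$, so $|g|\le B$. Applying $Q$ shifts $h$ by one, and hence removes the summand $h=0$. Therefore,
\begin{equation}\label{poiEq}
Qg(z,z')=g(z,z')-1\qquad\text{if $z$ and $z'$ have different positions.}
\end{equation}

To compare a true step with a $Q$-step, condition on $\FF_h$ and suppose, by symmetry, that $S_h\le S_h'$. For the second walker only, replace the fitnesses of layer $h+1$ over $I:=A_h\cap A_h'$ by fresh independent copies. The walkers now inspect disjoint families of fitnesses, so they perform a $Q$-step. The replacement leaves the new state of the second walker unchanged unless its choice lies in $I$ before or after the replacement. This has probability at most $2|I|/S_h'\le4J_h$, because $|A_h\cup A_h'|\le2S_h'$.

Write $g_h:=g(Z_h,Z_h')$. Since $|g|\le B$, the coupling and \eqref{poiEq} show that, on $\{H_N>h\}$,
$$\E[g_{h+1}-g_h\,|\,\FF_h]\le-1+8BJ_h.$$
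By \eqref{jacEq}, $\E[J_h;\,H_N>h]=\P(H_N=h+1)$. Summing over $h<n$ therefore gives
$$-2B\le\E[g_{H_N\wedge n}-g_0]\le-\E[H_N\wedge n]+8B,$$
and we let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{mixLem}]
Fix $1\le k\le N/2$. A step with scope $s$ has Fourier coefficient
$$\chi_k(s)=\frac{\sin(\pi ks/N)}{s\sin(\pi k/N)}$$
at the frequencies $\pm k$, also when $s=N$. We claim that
$$|\chi_k(s)|\le m_k(s):=1-\tfrac12\big(1\wedge(ks/N)\big)^2.$$
If $ks\ge N$, this follows from $\sin(\pi k/N)\ge2k/N$. If $ks<N$, then $s\ge3$ is odd, and the inequality $\cos u\le1-2u^2/\pi^2$ on $[-\pi,\pi]$ gives
$$0\le\chi_k(s)=\frac1s\sum_{|j|<s/2}\cos(2\pi jk/N)\le1-\frac{2k^2(s^2-1)}{3N^2}\le m_k(s).$$

The function $m_k$ is nonnegative and nonincreasing. Moreover, $S_{j+1}\ge\vp(F_{X_j,j+1})\wedge N$, because a window contains its center. Hence,
$$\E[m_k(S_{j+1})\,|\,\FF_j]\le\E[m_k(\vp(F)\wedge N)]=1-\psi_k,\qquad\text{where }\psi_k:=\tfrac12(k/N)^2v(N/k).$$
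By \eqref{stepEq}, for every initial state,
$$\big|\E[e^{\pm2\pi\mathrm ikX_h/N}]\big|\le\E\Big[\prod_{j<h}m_k(S_j)\Big]\le(1-\psi_k)^{(h-1)_+}.$$
Fourier inversion bounds $|Np_h(z,y)-1|$ by twice the sum of the right-hand side over $1\le k\le N/2$. Summing over $h$ and using \eqref{vEq}, we obtain
$$B\le2\sum_{1\le k\le N/2}\Big(1+\frac1{\psi_k}\Big)\le C\sum_{1\le k\le N/2}a(N/k)\le Ca(N)\sum_{k\ge1}\frac{1+\log_2k}{k^{\de\wedge2}}.$$
For $\de=2$, the last step uses $\log N/\log(N/k)\le1+\log_2k$. The series converges since $\de>1$.
\end{proof}

\section{Degrees}\label{degSec}

As in \cite{HH}, we look at the nearest nodes that are fitter than the origin.

\begin{proof}[Proof of Theorem \ref{degThm}]
Build the network on $\Z$, and let $D_\infty$ be the indegree of $(0,0)$. Let $M$ be the least $m$ such that both $[-m,-1]$ and $[1,m]$ contain a node of layer $0$ fitter than $(0,0)$. By symmetry, $\P(M>m)\le2/(m+1)$. A node of layer $-1$ points to the origin precisely if its window contains $0$ and lies strictly between the nearest fitter nodes on the two sides. Hence, if the torus uses the fitnesses indexed by $(-N/2,N/2]$, then $D_N=D_\infty<\infty$ for $N>2M$.

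\emph{Upper tail bound.} If $M\le m$, then $D_\infty$ is at most the number of $|i|\le m$ with $\lceil F_{i,-1}\rceil\ge|i|$. This is a sum of independent indicators with mean $\lambda_m\le C\sum_{i=1}^mi^{-\de}$, so the Chernoff bound gives
$$\P(D_\infty>s)\le2/(m+1)+(e\lambda_m/s)^s.$$
For $\de>1$, let $m\to\infty$. Otherwise, take $m=\lceil e^{cs}\rceil$ if $\de=1$ and $m=\lceil cs\rceil$ if $\de<1$, with $c$ so small that $e\lambda_m\le s/2$ for large $s$.

\emph{Lower tail bound.} With probability $1/(4m+1)$, the origin is the fittest node of layer $0$ in $[-2m,2m]$. It then receives an arrow from every $1\le i\le m$ with $i\le F_{i,-1}\le m$. These events are independent of each other and of layer $0$. By \eqref{tailEq}, there is a constant $\eta\in(0,1)$ such that they have probability at least $ci^{-\de}$ for $i\le\eta m$. For $\de>1$, take $m=\lceil2s/\eta\rceil$ and require the events for all $i\le s+1$, which has probability at least $e^{-Cs\log s}$. Otherwise, take $m=\lceil e^{Cs}\rceil$ if $\de=1$ and $m=\lceil s^C\rceil$ if $\de<1$, with $C$ so large that the expected number of events is at least $2s$. By Chebyshev's inequality, for large $s$ more than $s$ of them occur with probability at least $1/2$. In all cases, the bounds match, and they show that $D_\infty$ is non-degenerate.
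\end{proof}

\end{document}
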